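\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\M}{\mathrm M}
\newcommand{\hU}{\widehat U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\wt}{\operatorname{wt}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{eg}[thm]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title{The log-concavity cone of the $U$-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur, Fink, Larson, and Spink found two linear substitutions that give the homogenized $U$-polynomial of a delta-matroid log-concave coefficients, provided that the delta-matroid has an enveloping matroid. We determine all such substitutions for the larger class of sheltered delta-matroids. Apart from trivial cases, they are cut out by four linear inequalities, and each of them yields a dually Lorentzian polynomial. The positive result extends to a multivariable polynomial of sheltered multimatroids, which includes the Tutte polynomial of a matroid. On the cone spanned by three of the four extreme rays, we prove it for every delta-matroid.
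\end{abstract}

\maketitle

\section{Introduction}

Let $[n,\overline n]=\{1,\ldots,n,\overline1,\ldots,\overline n\}$. The pairs $\{i,\overline i\}$ are its \textbf{classes}, and a subset is \textbf{admissible} if it meets each class at most once. A delta-matroid $\D$ on $[n,\overline n]$ is specified by its feasible sets, which are admissible sets of size $n$ \cite[Definition 1.3]{EFLS}. The \textbf{rank} $r(S)$ of an admissible set $S$ is the maximum of $|S\cap B|$ over feasible sets $B$.

\begin{defn}
The \textbf{homogenized $\boldsymbol U$-polynomial} of $\D$ is
\[
\hU_\D(u,v,w)=\sum_{S\text{ admissible}}u^{n-|S|}\,v^{|S|-r(S)}\,w^{r(S)}.
\]
\end{defn}

This equals $w^nU_\D(u/w,v/w)$, where $U_\D$ is the Tutte-like invariant of Eur, Fink, Larson, and Spink; see \cite[Proposition 5.2]{EFLS} and \cite[\S3]{Lar}. A homogeneous polynomial has a \textbf{log-concave unbroken array} of coefficients if, whenever the exponents of all but two variables are fixed, the resulting sequence of coefficients is nonnegative, log-concave, and free of internal zeros. Theorem~B of \cite{EFLS} proves this property for
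\begin{equation}\label{eq:EFLS}
\hU_\D(x,\ y-q,\ y+q)\qquad\text{and}\qquad \hU_\D(x+2z,\ y-z,\ y+s)
\end{equation}
when $\D$ has an enveloping matroid, by showing that both polynomials are denormalized Lorentzian. It is a type $B$ counterpart of results on the Tutte polynomial in \cite{BEST,EHL}.

Each substitution in \eqref{eq:EFLS} comes from a particular vector bundle. We ask which substitutions have this effect in general, and we answer the question under the following weaker hypothesis.

\begin{defn}[\cite{Bou}]
A delta-matroid $\D$ is \textbf{sheltered} if there is a matroid on $[n,\overline n]$ whose rank function agrees with that of $\D$ on admissible sets.
\end{defn}

Delta-matroids with an enveloping matroid are sheltered. These include all realizable delta-matroids and those given by the bases or the independent sets of a matroid \cite[\S6.3]{EFLS}.

\subsection{Main combinatorial results}
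Throughout, a linear form is a real linear form in variables $t_1,\ldots,t_m$, and inequalities between linear forms are coefficientwise. Following Ross, S\"uss, and Wannerer \cite{RSW}, a homogeneous polynomial $f$ of degree $n$ is \textbf{dually Lorentzian} if $(t_1\cdots t_m)^nf(t_1^{-1},\ldots,t_m^{-1})$ is denormalized Lorentzian.

\begin{maintheorem}\label{thm:A}
Let $u,v,w$ be linear forms, and consider the following statements.
\begin{enumerate}[label=(\alph*)]
\item One has $u\ge0$, $w\ge0$, and $-u-w\le v\le w$.
\item For every sheltered $\D$, the polynomial $\hU_\D(u,v,w)$ is dually Lorentzian.
\item For every sheltered $\D$, the polynomial $\hU_\D(u,v,w)$ has a log-concave unbroken array of coefficients.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). If $w\neq0$, $v\ne w$, and $u,v,w$ are not all proportional, then the three statements are equivalent.
\end{maintheorem}

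In the excluded cases, $\hU_\D(u,v,w)$ is a scalar times a product of linear forms. Condition (a) says that, for each $j$, the coefficients of $t_j$ in $(u,v,w)$ form a vector in
\[
\cC=\operatorname{cone}\{(1,0,0),\ (0,1,1),\ (0,-1,1),\ (1,-1,0)\}.
\]
Both substitutions in \eqref{eq:EFLS} satisfy (a), so Theorem~\ref{thm:A} contains their log-concavity. They also satisfy $u+2v+2w\ge0$, which fails on the last ray of $\cC$. The denormalized Lorentzian property in \cite{EFLS} is not recovered here, and it does not extend to all substitutions satisfying (a); see Example~\ref{eg:notdenormalized}. Taking $m=2$ and $w=t_1$ gives the following.

\begin{cor}
Let $u_0,u_1,v_0,v_1\in\RR$, with $(u_1,v_1)\ne(0,0)$ and $(v_0,v_1)\ne(1,0)$. The coefficients of $U_\D(u_0+u_1t,\,v_0+v_1t)$ are nonnegative and log-concave with no internal zeros for all sheltered $\D$ if and only if
\[
u_0\ge0,\qquad -1-u_0\le v_0\le1,\qquad -u_1\le v_1\le0.
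\]
\end{cor}

For instance, \cite[Corollary 8.2]{EFLS} treats $U_\D(2t,-t)$. The same conclusion holds for $U_\D(at,-t)$ exactly when $a\ge1$, and it holds for $U_\D(t,-1-t)$.

\medskip
The implication from (a) to (b) is a case of a more general theorem. Let $\M$ be a matroid on a set $E$ that is partitioned into nonempty classes $E_1,\ldots,E_n$. Admissible sets are defined as before, and $\underline S\subseteq[n]$ indexes the classes that $S$ meets. We say that $\M$ \textbf{shelters a multimatroid} \cite{Bou} if
\begin{equation}\label{eq:skew}
\text{an admissible set $S$ spans at most one element of $E_i$, for each $i\notin\underline S$.}
\end{equation}
Writing $r$ for the rank function and $u^J=\prod_{i\in J}u_i$, we set
\[
Z_\M=\sum_{S\text{ admissible}}u^{[n]\setminus\underline S}\,v^{|S|-r(S)}\,w^{r(S)}.
\]
The same formula defines $Z_\D$ for a delta-matroid $\D$.

\begin{maintheorem}\label{thm:B}
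Suppose that $\M$ shelters a multimatroid. If $u_1,\ldots,u_n,v,w$ are linear forms with
\[
u_i\ge0,\qquad w\ge0,\qquad -u_i-(|E_i|-1)w\le v\le w\qquad\text{for all $i$},
\]
then $Z_\M$ is dually Lorentzian.
\end{maintheorem}

For delta-matroids one may take $u_i=x_i+2z$, $v=y-q-z$, and $w=y+q+s$. This gives a single log-concave unbroken array that specializes to both polynomials in \eqref{eq:EFLS} and to the multivariable polynomial in \cite[Theorem 8.1]{EFLS}. For a related result on independent sets, which is the case $v=0$, see \cite[Theorem 3.15]{Lar}.

When all classes are singletons, \eqref{eq:skew} is vacuous. Hence, for any matroid $\M$ of rank $\rho$ on $[n]$ with Tutte polynomial $T_\M$, the polynomial
\[
w^\rho u^{n-\rho}\,T_\M\Big(1+\frac uw,\ 1+\frac vu\Big)
\]
is dually Lorentzian whenever $u,w\ge0$ and $-u\le v\le w$. Using one variable for each extreme ray of this cone gives, up to matroid duality, the polynomial that is shown to be denormalized Lorentzian in \cite[Theorem 1.12]{EHL}.

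\medskip
On the part of $\cC$ spanned by $(1,0,0)$, $(0,1,1)$, and $(1,-1,0)$, no hypothesis is needed.

\begin{maintheorem}\label{thm:C}
Let $\D$ be any delta-matroid. If $u_1,\ldots,u_n,v,w$ are linear forms with $w\ge0$ and $w-u_i\le v\le w$ for all $i$, then $Z_\D$ is dually Lorentzian.
\end{maintheorem}

In particular, $U_\D(t,1-t)$ has log-concave coefficients for every $\D$. The ray $(1,-1,0)$ lies outside the scope of \cite[Conjecture 1.5]{EFLS}, which concerns \eqref{eq:EFLS} for arbitrary $\D$. Conversely, Theorem~\ref{thm:C} does not cover \eqref{eq:EFLS}. We have not been able to remove the hypothesis on all of $\cC$.

\begin{ques}
Does Theorem~\ref{thm:A} hold with the word ``sheltered'' deleted?
\end{ques}

\subsection{Underlying geometry}
Classes of irreducible subvarieties of products of projective spaces give dually Lorentzian polynomials. This is the source of Aluffi's covolume polynomials \cite{Alu}, and it is applied to torus-equivariant classes in \cite{CLM}. Suppose that $\M$ is realized by a subspace $L\subseteq\mathbb C^E$. On the vector space with coordinates $A_1,C_1,\ldots,A_n,C_n$, $G$, and $(B_e)\in L$, consider the equations
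\begin{equation}\label{eq:variety}
A_i\prod_{e\in E_i}B_e=C_i\,G\qquad(i=1,\ldots,n).
\end{equation}
They are homogeneous when $A_i$, $B_e$, $C_i$, and $G$ have weights $u_i$, $w$, $u_i+(|E_i|-1)w+v$, and $w-v$. The inequalities of Theorem~\ref{thm:B} say precisely that these weights are nonnegative. The solutions with $G\ne0$ form an irreducible variety. For singleton classes, it is a relative of the closure of $L$ in a product of lines studied by Ardila and Boocher \cite{AB}.

This picture serves only as motivation. In \S\ref{sec:tropical} we follow the strategy of \cite{BEST,EHL,EFLS} and replace the variety by a tropical model to which the Hodge theory of \cite{AHK,ADH} applies. We then show that the class of this model is $Z_\M$. The proof of Theorem~\ref{thm:C} in \S\ref{sec:all} is an induction on signatures that imitates the degeneration of \eqref{eq:variety} to a union of coordinate hyperplanes. In \S\ref{sec:sharp} we complete the proof of Theorem~\ref{thm:A}.

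\section{Rank functions and Lorentzian polynomials}\label{sec:prelim}

We collect the background used in the rest of the paper.

\subsection{Rank functions}
A function $r$ on the admissible subsets of $[n,\overline n]$ is the rank function of a delta-matroid if and only if it restricts to a matroid rank function on each admissible set and satisfies \eqref{eq:skew}; see \cite[Proposition 4.2]{Bou} or \cite[\S2.2]{Lar}. Here $S$ \textbf{spans} $e$ if $r(S\cup e)=r(S)$. Thus the matroids on $[n,\overline n]$ that satisfy \eqref{eq:skew} are exactly those that shelter a delta-matroid. For $e\in[n,\overline n]$ with $r(e)=1$, we write $\D/e$ for the delta-matroid on the other classes with rank function $S\mapsto r(S\cup e)-1$.

\subsection{Lorentzian polynomials}
A homogeneous polynomial with nonnegative coefficients is \textbf{Lorentzian} if its support is M-convex and each of its partial derivatives of degree two has at most one positive eigenvalue \cite[Theorem 2.25]{BH}. Monomials are Lorentzian. The property is preserved by limits, by derivatives in nonnegative directions, and by setting variables to zero \cite[\S2]{BH}.

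A polynomial $\sum c_\alpha x^\alpha$ is \textbf{denormalized Lorentzian} if $\sum c_\alpha x^\alpha/\alpha!$ is Lorentzian. Its coefficients then form a log-concave unbroken array \cite[\S8]{EFLS}. Reversing all exponents preserves such arrays, so dually Lorentzian polynomials have them too. Products of dually Lorentzian polynomials are dually Lorentzian \cite[\S4]{RSW}.

We write $\int f$ for the coefficient of $(t_1\cdots t_m)^n$ in $f$. In this notation, a homogeneous polynomial $f$ of degree $n$ is dually Lorentzian exactly when
\[
f^\vee=\sum_{|\alpha|=mn-n}\Big(\int t^\alpha f\Big)\frac{x^\alpha}{\alpha!}
\]
is Lorentzian.

\section{A tropical model}\label{sec:tropical}

In this section we prove Theorem~\ref{thm:B}. All intersection numbers are computed by multiplying piecewise polynomial functions.

\subsection{Piecewise polynomials on Bergman fans}
Let $\M$ be a loopless matroid of rank $\rho\ge1$ on $E$. Its Bergman fan, in the max convention and with its lineality space, has support
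\[
\mathcal B_\M=\big\{\beta\in\RR^E:\ \beta_f\le\max_{e\in I}\beta_e\text{ whenever }f\in\cl(I)\big\}.
\]
Let $\cV=\RR^k\times\mathcal B_\M$, which has dimension $N=k+\rho$. Consider the ring of continuous functions on $\cV$ that are piecewise polynomial with respect to some rational fan. We write $\equiv$ for congruence modulo the ideal generated by linear functions.

The degree $N$ part of the quotient carries the usual degree map, which is compatible with refinement of fans. If $\sigma$ is a maximal cone of a unimodular fan with support $\cV$, then $\deg$ takes the value $1$ on the function that is the product of the $N$ lattice coordinates of $\sigma$ on $\sigma$ and is zero elsewhere.

\begin{thm}[\cite{AHK,ADH}]\label{thm:hodge}
If $\varphi_1,\ldots,\varphi_l$ are convex functions on $\RR^k\times\RR^E$ that are linear on the cones of a rational fan, then $\deg\big((x_1\varphi_1+\cdots+x_l\varphi_l)^N\big)$ is Lorentzian.
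\end{thm}

Indeed, take a projective unimodular fan on which all $\varphi_j$ are piecewise linear and which has a subfan supported on $\cV$. That subfan has the same support as a product of Lefschetz fans, so it is Lefschetz by \cite[Theorem 1.6]{ADH}. Its Hodge--Riemann relations give the statement; see \cite[\S9]{BEST}, or \cite[\S7]{BL} for another proof.

We write $g_+=\max(g,0)$.

\begin{lem}\label{lem:point}
Let $B$ be a basis of $\M$, and let $\ell_1,\ldots,\ell_N$ be a lattice basis of the integral linear functions on $\RR^k\times\RR^B$. Then $\deg\prod_j(\ell_j)_+=1$ on $\cV$.
\end{lem}

\begin{proof}
On $\RR^k\times\RR^B$, every such product represents the class of a point. So any two are congruent, and they remain congruent after pulling back to $\cV$. It is therefore enough to treat one lattice basis.

Write $B=\{e_1,\ldots,e_\rho\}$, and take the coordinates of $\RR^k$ together with $\beta_{e_1},\beta_{e_2}-\beta_{e_1},\ldots,\beta_{e_\rho}-\beta_{e_{\rho-1}}$. Suppose that these are all positive at a point of $\cV$. The maximum of $\beta$ on a circuit is attained at least twice. So each $f\notin B$ has $\beta_f=\beta_{e_j}$, where $e_j$ is the last element of $B$ in the fundamental circuit of $f$. The product is thus supported on a single unimodular cone, given by the flag of flats $\cl(e_1,\ldots,e_j)$, and the chosen functions are the lattice coordinates of that cone.
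\end{proof}

\subsection{Construction of the model}
Assume now that $\M$ also satisfies \eqref{eq:skew}, and that $u_i,v,w$ are as in Theorem~\ref{thm:B} and have rational coefficients. Put
\[
d=w-v\ge0,\qquad c_i=u_i+|E_i|w-d\ge0.
\]
Take $k=mn+1$, and name the coordinates of $\RR^k$ by $\delta$ and $\xi_{jl}$, for $j\in[m]$ and $l\in[n]$. We regard polynomials in $t_1,\ldots,t_m$ as functions on $\RR^k\times\RR^E$ by setting
\[
t_j=\max(0,\xi_{j1},\ldots,\xi_{jn}).
\]
Since $t_j\equiv t_j-\xi_{jl}$, we have
\begin{equation}\label{eq:base}
t_j^n\equiv\prod_l(t_j-\xi_{jl})=\prod_l(-\xi_{jl})_+\qquad\text{and}\qquad t_j^{n+1}\equiv0.
\end{equation}
In particular, homogeneous polynomials in $t_1,\ldots,t_m$ of degree greater than $mn$ are congruent to zero.

The functions
\[
\nu=\max(d,\delta),\qquad \mu=\max\big(w,\ \max_{e\in E}\beta_e\big),\qquad H_i=\max\Big(u_i+\sum_{e\in E_i}\beta_e,\ c_i+\delta\Big)
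\]
are convex, because $d,w,u_i,c_i\ge0$. The function $H_i$ is the tropicalization of \eqref{eq:variety}.

\begin{prop}\label{prop:class}
For every monomial $t^\alpha$ of degree $mn-n$, we have
\[
\deg\big(t^\alpha\,\nu\,\mu^\rho\,H_1\cdots H_n\big)=\int t^\alpha Z_\M.
\]
\end{prop}

\subsection{Intersection computations}
We prepare for the proof with some notation. Define functions on $\cV$ by
\[
\lambda=d-\delta,\qquad p_e=w-\beta_e,\qquad y_e=(p_e-\lambda)_+,\qquad y_S=\prod_{e\in S}y_e,
\]
so that $\lambda\equiv d$ and $p_e\equiv w$. The $y_e$ play the role of the generators of the same name in the augmented Chow ring \cite{BHMPW}. On $\cV$ we have
\begin{equation}\label{eq:span}
p_f\ge\min_{e\in I}p_e\qquad\text{whenever }f\in\cl(I).
\end{equation}
Let $K\subseteq\cV$ be the set where $\lambda$ and all $p_e$ are nonnegative. By \eqref{eq:span}, it is enough to impose $p_e\ge0$ for $e$ in any one basis.

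\begin{lem}\label{lem:relations}
The following hold on $\cV$.
\begin{enumerate}
\item For every basis $B$, we have $\nu\mu^\rho\equiv\lambda_+\prod_{e\in B}(p_e)_+$. This function vanishes outside $K$.
\item If $I$ is a maximal independent subset of $S$, then $y_S\equiv v^{|S|-|I|}y_I$.
\item If $I$ is independent and $g$ is a homogeneous polynomial in $t_1,\ldots,t_m$ of degree $mn-|I|$, then $\deg(g\,\nu\mu^\rho\,y_I)=\int g\,w^{|I|}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\nu-\delta=\lambda_+$ and $\mu^\rho\equiv\prod_{e\in B}(\mu-\beta_e)$. The maximum of $\beta$ is attained on $B$. If it exceeds $w$, then one factor of the product is zero. Otherwise $\mu=w$, and the product is $\prod_{e\in B}p_e$.

For (2), let $f\in S\setminus I$. Where $y_I\ne0$ we have $p_f>\lambda$ by \eqref{eq:span}. So $y_fy_I=(p_f-\lambda)y_I\equiv vy_I$.

For (3), extend $I$ to a basis $B$. Where $\lambda\ge0$ we have $(p_e)_+y_e=p_ey_e$. Hence (1) gives
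\[
g\,\nu\mu^\rho\,y_I\equiv g\,w^{|I|}\,\lambda_+\prod_{e\in B\setminus I}(p_e)_+\prod_{e\in I}(p_e-\lambda)_+.
\]
By \eqref{eq:base}, we may replace $gw^{|I|}$ by $\big(\int gw^{|I|}\big)\prod_{j,l}(-\xi_{jl})_+$. All $t_j$ vanish on the support of this function. So the right-hand side is congruent to $\int gw^{|I|}$ times
\[
\prod_{j,l}(-\xi_{jl})_+\cdot(-\delta)_+\prod_{e\in B\setminus I}(-\beta_e)_+\prod_{e\in I}(\delta-\beta_e)_+,
\]
which has degree $1$ by Lemma~\ref{lem:point}.
\end{proof}

For $A\subseteq E_i$, set $p(A)=\sum_{e\in A}p_e$ and
\[
\psi_A=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\min\big(\lambda,\ p(A')\big).
\]
On $K$, the function $\psi_A$ vanishes where $\lambda=0$, since every term does. It also vanishes where $p_e=0$ for some $e\in A$, since the terms then cancel in pairs. The next lemma is where \eqref{eq:skew} enters. It is the reason that the ranks of non-admissible sets do not appear in Proposition~\ref{prop:class}.

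\begin{lem}\label{lem:vanishing}
Let $I$ be independent and admissible, let $J\subseteq[n]\setminus\underline I$ be nonempty, and let $A_i\subseteq E_i$ have at least two elements for each $i\in J$. If $g$ is a homogeneous polynomial in $t_1,\ldots,t_m$ of degree $mn-|I|-|J|$, then
\[
g\,\nu\mu^\rho\,y_I\prod_{i\in J}\psi_{A_i}\equiv0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:skew}, we can choose elements $e_i\in A_i$ one at a time so that $I'=I\cup\{e_i:i\in J\}$ is independent. Extend $I'$ to a basis $B$. The function
\[
y_I\prod_{i\in J}\psi_{A_i}\prod_{e\in B\setminus I'}p_e
\]
vanishes at each point of $K$ where $\lambda=0$, or where $p_e=0$ for some $e\in B$. So it vanishes on the boundary of $K$ in $\cV$. The function $\Psi$ that agrees with it on $K$ and is zero elsewhere is therefore continuous and piecewise polynomial. By Lemma~\ref{lem:relations}(1),
\[
g\,\nu\mu^\rho\,y_I\prod_{i\in J}\psi_{A_i}\equiv g\,\lambda\prod_{e\in I'}p_e\cdot\Psi\equiv g\,d\,w^{|I'|}\,\Psi.
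\]
The polynomial $gdw^{|I'|}$ has degree $mn+1$, so it is congruent to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
We have $H_i=u_i+|E_i|w-\min(\lambda,p(E_i))$. M\"obius inversion gives $\min(\lambda,p(E_i))=\sum_{A\subseteq E_i}\psi_A$, and $w-\psi_{\{e\}}\equiv y_e+\psi_\varnothing$. The function $\psi_\varnothing=\min(\lambda,0)$ vanishes on $K$, so $\nu\mu^\rho\psi_\varnothing\equiv0$. Hence
\[
\nu\mu^\rho\,H_1\cdots H_n\equiv\nu\mu^\rho\prod_{i=1}^n\Big(u_i+\sum_{e\in E_i}y_e-\sum_{A\subseteq E_i,\ |A|\ge2}\psi_A\Big).
\]
Multiply by $t^\alpha$ and expand. Each term contains a factor $y_S$ with $S$ admissible, which we replace by $v^{|S|-r(S)}y_I$ using Lemma~\ref{lem:relations}(2). The terms that involve some $\psi_A$ then vanish by Lemma~\ref{lem:vanishing}. One term remains for each admissible $S$, and by Lemma~\ref{lem:relations}(3) its degree is $\int t^\alpha u^{[n]\setminus\underline S}v^{|S|-r(S)}w^{r(S)}$.
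\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $E_i$ contains a loop. By \eqref{eq:skew}, no other element of $E_i$ is spanned by an admissible set that avoids $E_i$. Hence $Z_\M=c_iZ_{\M\setminus E_i}$. As $c_i\ge0$ is dually Lorentzian, we may remove such classes, and so assume that $\M$ is loopless and $n\ge1$. By taking limits, we may also assume that the linear forms are rational.

Apply Theorem~\ref{thm:hodge} to $\nu,\mu,H_1,\ldots,H_n,t_1,\ldots,t_m$. Differentiate $\rho$ times in the variable attached to $\mu$, and once in the variables attached to $\nu$ and to each $H_i$. Then set those variables to zero. We find that
\[
\deg\big(\nu\mu^\rho H_1\cdots H_n\,(x_1t_1+\cdots+x_mt_m)^{mn-n}\big)
\]
is Lorentzian. By Proposition~\ref{prop:class}, this polynomial is $(mn-n)!\,Z_\M^\vee$.
\end{proof}

\section{Arbitrary delta-matroids}\label{sec:all}

In this section we prove Theorem~\ref{thm:C}. We enlarge the Hessians of $Z_\D^\vee$ by auxiliary vectors indexed by elements of the ground set, and we control their signatures one class at a time.

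Put $d=w-v$ and $c_i=u_i+v+w$. By taking limits, we assume that all coefficients of $w$, $d$, and $u_i-d$ are strictly positive. The same then holds for $u_i$ and $c_i$. The integer $n$ used to define $\int$ stays fixed, while $\D$ ranges over delta-matroids on subsets of the $n$ classes.

\subsection{Construction of the bilinear forms}
For admissible $S$, set $\wt(S)=v^{|S|-r(S)}w^{r(S)}$. A class avoided by $S$ is \textbf{$\boldsymbol S$-regular} if $S$ spans neither of its elements. For $e$ and $f$ in $S$-regular classes, write $e\sim_Sf$ if $e=f$, or if they lie in different classes and $r(S\cup\{e,f\})=r(S)+1$.

This is an equivalence relation. Indeed, if $e\sim_Sf\sim_Sg$ are distinct, then $S\cup f$ spans $e$ and $g$. So $g\ne\overline e$ by \eqref{eq:skew}, and transitivity can be checked in the matroid on $S\cup\{e,f,g\}$.

For $e$ and $f$ in classes avoided by $S$, define
\[
\ell_S(e)=\begin{cases}v&\text{if $S$ spans $e$,}\\ w&\text{otherwise,}\end{cases}
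\qquad\qquad
\ell_S(e,f)=\ell_S(e)\ell_S(f)-wd\cdot\mathbf 1(e\sim_Sf).
\]

\begin{lem}\label{lem:local}
If $e$ and $f$ lie in different classes avoided by $S$, then
\begin{equation}\label{eq:weights}
\wt(S\cup e)=\wt(S)\ell_S(e),\qquad \wt(S\cup\{e,f\})=\wt(S)\ell_S(e,f).
\end{equation}
For any $e$ in a class avoided by $S$, we have
\begin{equation}\label{eq:sameclass}
\begin{aligned}
\ell_S(e,e)&=v\,\ell_S(e)+wd\cdot\mathbf 1(S\text{ spans }\overline e),\\
\ell_S(e,\overline e)&=w\,\ell_S(e)-wd\cdot\mathbf 1(S\text{ spans }\overline e).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The only case of \eqref{eq:weights} that needs comment is when $S$ spans neither element and $r(S\cup\{e,f\})=r(S)+1$. Then $S\cup f$ spans $e$, so it does not span $\overline e$, and neither does $S$. Likewise $S$ does not span $\overline f$. Hence $e\sim_Sf$ and $\ell_S(e,f)=w^2-wd=wv$, as required.

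For \eqref{eq:sameclass}, according as $S$ spans $e$, spans $\overline e$, or spans neither, the two sides of the first identity are $v^2$, $w^2$, or $wv$. Those of the second are $wv$, $wv$, or $w^2$.
\end{proof}

Let $J$ be a set of classes of $\D$. Let $W_J$ be the direct sum of the space of linear forms and a vector space with a basis vector $[e]$ for each element $e$ of a class of $\D$ outside $J$. For admissible $S$ with $\underline S\subseteq J$, define a symmetric bilinear form on $W_J$, with values in quadratic polynomials, by
\[
\langle\eta,\eta'\rangle_S=\eta\eta',\qquad \langle\eta,[e]\rangle_S=\eta\,\ell_S(e),\qquad \langle[e],[f]\rangle_S=\ell_S(e,f),
\]
where $\eta$ and $\eta'$ are linear forms. For a function $F$ of $S$, write
\[
\Sigma_{\D,J}F=\sum_{\underline S\subseteq J}u^{J\setminus\underline S}\wt(S)F(S),
\qquad\text{and set}\qquad
\langle x,y\rangle_{\D,J}=\Sigma_{\D,J}\langle x,y\rangle_S.
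\]

Suppose that $F(S)$ depends only on the function $T\mapsto r(S\cup T)-r(S)$ on admissible sets $T$ with $\underline T\cap J=\varnothing$. This is so for $F(S)=\langle x,y\rangle_S$. For $i\in J$ and $J'=J\setminus i$, sorting the sets $S$ by $S\cap\{i,\overline i\}$ gives
\begin{equation}\label{eq:recursion}
\Sigma_{\D,J}F=\begin{cases}
u_i\,\Sigma_{\D,J'}F+w\,\Sigma_{\D/i,J'}F+w\,\Sigma_{\D/\overline i,J'}F&\text{if }r(i)=r(\overline i)=1,\\
c_i\,\Sigma_{\D,J'}F&\text{otherwise.}
\end{cases}
\end{equation}
In the second case we used that one element of the class is spanned by every set, and hence the other by none. By induction on $|J|$, we obtain two positivity statements:
\begin{itemize}
\item Every monomial of degree $|J|$ has a positive coefficient in $\Sigma_{\D,J}1$.
\item For $e$ in a class outside $J$, the coefficients of $\Sigma_{\D,J}\mathbf 1(S\text{ spans }e)$ are nonnegative.
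\end{itemize}

\subsection{Proof of log-concavity}
The \textbf{positive index} of a symmetric bilinear form is its number of positive eigenvalues.

\begin{prop}\label{prop:index}
Let $\Omega$ be a product of $mn-|J|-2$ nonnegative linear forms. Then the form $\int\Omega\,\langle\cdot,\cdot\rangle_{\D,J}$ on $W_J$ has positive index at most one.
\end{prop}

\begin{proof}
We induct on $|J|$. The base case resembles the Hessian computation for the Potts model in \cite[\S4]{BH}. For $J=\varnothing$ and $x=\eta+\sum z_e[e]$, we have
\[
\langle x,x\rangle_{\D,\varnothing}=\Big(\eta+\sum_ez_e\ell_\varnothing(e)\Big)^2-wd\sum_C\Big(\sum_{e\in C}z_e\Big)^2,
\]
where $C$ runs over the equivalence classes of $\sim_\varnothing$. The form $\eta\mapsto\int\Omega\eta^2$ is a positive multiple of the Hessian of the Lorentzian quadratic $\Omega(\partial)(x_1\cdots x_m)^n$. Since $\int\Omega wd\ge0$, the claim follows.

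Now let $i\in J$ and $J'=J\setminus i$. In the second case of \eqref{eq:recursion}, apply the inductive hypothesis with $\Omega c_i$ and restrict to $W_J$. So assume that $r(i)=r(\overline i)=1$. We may also assume that some monomial of $\Omega$ divides $(t_1\cdots t_m)^n$, since the form is otherwise zero.

On $W_{J'}\oplus W_J\oplus W_J$, consider the orthogonal direct sum
\[
Q=\int\Omega u_i\langle\cdot,\cdot\rangle_{\D,J'}\ \oplus\ \int\Omega w\langle\cdot,\cdot\rangle_{\D/i,J'}\ \oplus\ \int\Omega w\langle\cdot,\cdot\rangle_{\D/\overline i,J'}.
\]
By induction, $Q$ has positive index at most three. By \eqref{eq:recursion}, the form we want is the restriction of $Q$ to the diagonal $\{(x,x,x):x\in W_J\}$. It therefore suffices to find a positive definite plane orthogonal to the diagonal. We show that
\[
\omega_i=([i],\,-u_i,\,0)\qquad\text{and}\qquad\omega_{\overline i}=([\overline i],\,0,\,-u_i)
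\]
span such a plane.

Let $e\in\{i,\overline i\}$ and $x\in W_J$. Then
\[
u_i\langle[e],x\rangle_{\D,J'}=w\langle u_i,x\rangle_{\D/e,J'}.
\]
Indeed, by \eqref{eq:weights}, both sides equal $u_i\eta\sum_Su^{J'\setminus\underline S}\wt(S\cup e)$ when $x=\eta$, and both equal $u_i\sum_Su^{J'\setminus\underline S}\wt(S\cup\{e,f\})$ when $x=[f]$. Hence $\omega_e$ is orthogonal to the diagonal.

Next, set
\[
P_e=\Sigma_{\D,J'}\ell_S(e)=w\,\Sigma_{\D/e,J'}1,\qquad N_e=\Sigma_{\D,J'}\mathbf 1(S\text{ spans }\overline e).
\]
The coefficients of $P_e$ are all positive, and those of $N_e$ are nonnegative. By \eqref{eq:sameclass},
\begin{align*}
Q(\omega_e,\omega_e)&=\int\Omega u_i\big(vP_e+wdN_e+u_iP_e\big)
=\int\Omega u_i(u_i-d)P_e+\int\Omega u_iwP_e+\int\Omega u_iwdN_e,\\
Q(\omega_e,\omega_{\overline e})&=\int\Omega u_iwP_e-\int\Omega u_iwdN_e.
\end{align*}
The three integrals at the end of the first line are nonnegative, and the first of them is positive. So $Q(\omega_e,\omega_e)>|Q(\omega_e,\omega_{\overline e})|$ for both choices of $e$, and the Gram matrix of $\omega_i,\omega_{\overline i}$ is positive definite.
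\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
All coefficients of $Z_\D=\Sigma_{\D,[n]}1$ are positive. So the support of $Z_\D^\vee$ is the set of $\alpha\in\{0,\ldots,n\}^m$ with $|\alpha|=mn-n$, which is M-convex. For $|\gamma|=mn-n-2$, the Hessian of $\partial^\gamma Z_\D^\vee$ is the form $\eta\mapsto\int t^\gamma Z_\D\,\eta^2$. It has positive index at most one by Proposition~\ref{prop:index} with $J=[n]$ and $\Omega=t^\gamma$.
\end{proof}

\section{Substitutions outside the cone}\label{sec:sharp}

We now show that the inequalities in Theorem~\ref{thm:A} are necessary. There are two obstructions. At some points outside $\cC$, the polynomial $\hU_\D$ takes a negative value. At the others, the coefficients attached to a large uniform matroid split into two peaks, as they do at a first-order phase transition of the Potts model.

\subsection{Three families of delta-matroids}
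For $0\le k\le n$, let
\[
R_{k,n}(a,v,w)=\sum_{j=0}^n\binom nja^{n-j}\,v^{\max(j-k,0)}\,w^{\min(j,k)}.
\]

\begin{lem}\label{lem:families}
Each of the following equals $\hU_\D(u,v,w)$ for some sheltered $\D$:
\begin{enumerate}
\item $R_{k,n}(u+w,\,v,\,w)$, for $0\le k\le n$;
\item $(u+2w)^n-(2w)^{n-1}(w-v)$, for $n\ge1$;
\item $R_{k,n}\big((u+2w)^2-2w^2,\ 2vw,\ 2w^2\big)$, for $0\le k\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the direct sum of the uniform matroid $\mathrm U_{k,n}$ on $[n]$ and the free matroid on $\{\overline1,\ldots,\overline n\}$.

For (2), take the delta-matroid whose feasible sets are the admissible $n$-sets with an even number of barred elements. It is realizable \cite[Example 8.5]{EFLS}. Its only dependent admissible sets are $2^{n-1}$ sets of size $n$ and rank $n-1$.

For (3), let vectors $b_1,\ldots,b_n$ realize $\mathrm U_{k,n}$, and let $f_1,g_1,\ldots,f_n,g_n$ be further independent vectors. Realize a matroid on $[2n,\overline{2n}]$ by
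\[
2j-1\mapsto f_j,\qquad 2j\mapsto f_j+b_j,\qquad \overline{2j-1}\mapsto g_j,\qquad \overline{2j}\mapsto g_j+b_j.
\]
For admissible $S$, let $A(S)$ be the set of $j$ for which $S$ contains $\{2j-1,2j\}$ or $\{\overline{2j-1},\overline{2j}\}$. The nullity of $S$ is the nullity of $A(S)$ in $\mathrm U_{k,n}$. In a class avoided by $S$, at most one element changes $A(S)$ when it is added, so \eqref{eq:skew} holds. Now write $\hU_\D=\sum_Su^{2n-|S|}w^{|S|}(v/w)^{|S|-r(S)}$. On the $j$th pair of classes, the choices with $j\in A(S)$ have total weight $2w^2$, and the others have total weight $(u+2w)^2-2w^2$. This gives the formula.
\end{proof}

\subsection{The two obstructions}

\begin{lem}\label{lem:negative}
Let $(u,v,w)\in\RR^3\setminus\cC$, with $w\ne0$ and $v\ne w$. If $\hU_\D(u,v,w)\ge0$ for all sheltered $\D$, then $v>w>0$ and $u+w>0$.
\end{lem}

\begin{proof}
Put $a=u+w$. Family (1) with $n=1$ gives $a+v\ge0$ and $a+w\ge0$.

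Suppose that $w<0$, so that $a>0$. If $v>w$, then
\[
\lim_{n\to\infty}\frac{R_{1,n}(a,v,w)}{a^n}=1+\frac wa\sum_{j\ge0}\Big(1+\frac va\Big)^j<1+\frac wa\sum_{j\ge0}\Big(1+\frac wa\Big)^j=0,
\]
where the limit may be $-\infty$. If $v<w$, then $0\le a+v<a$, and
\[
R_{2,n}(a,v,w)=a^n+na^{n-1}w+\frac{w^2}{v^2}\big((a+v)^n-a^n-na^{n-1}v\big).
\]
After division by $na^{n-1}$, this tends to $w(1-w/v)<0$. Both cases contradict the hypothesis, so $w>0$.

If $v<w$, then family (2) with $n$ large forces $u+2w\ge2w$. Together with $a+v\ge0$, this places $(u,v,w)$ in $\cC$. Hence $v>w$.

Finally, we have
\[
R_{n-2,n}(a,v,w)=(a+w)^n+naw^{n-2}(v-w)+w^{n-2}(v^2-w^2).
\]
This is negative for large $n$ whenever $-w\le a<0$ and $v>w>0$, which rules out $a<0$. If $a=0$, then family (3) contains $R_{n-2,n}(-w^2,2vw,2w^2)$, which is negative for large $n$ by the same observation.
\end{proof}

\begin{lem}\label{lem:twopeaks}
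Let $a,v,w$ be affine functions of $t$ that are not all proportional. Suppose that $a>0$ and $v>w>0$ on a nonempty open interval of positive reals. Then, for some $k$ and $n$, the coefficients of $R_{k,n}(a,v,w)\in\RR[t]$ do not form a nonnegative log-concave sequence with no internal zeros.
\end{lem}

\begin{proof}
On the interval, define
\[
\sigma(t)=\frac{\log(a+v)-\log(a+w)}{\log v-\log w}.
\]
Strict convexity of $x\mapsto\log(a+e^x)$ gives
\begin{equation}\label{eq:between}
0<\frac w{a+w}<\sigma<\frac v{a+v}<1.
\end{equation}
We claim that $\sigma$ is not constant. Otherwise, the logarithmic derivative of $(a+v)/(a+w)$ is $\sigma$ times that of $v/w$. Both logarithmic derivatives have residues in $\{0,\pm1\}$, so both ratios are constant. Neither ratio is $1$, and hence $a,v,w$ are proportional, a contradiction.

Choose $t_0$ in the interval with $\sigma'(t_0)\ne0$. Let $k=\lfloor n\sigma(t_0)\rfloor$ and $f_n=R_{k,n}(a,v,w)$, and pass to a subsequence along which $n\sigma(t_0)-k$ converges. In terms of binomial random variables,
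\[
f_n=(a+w)^n\Pr\Big[\operatorname{Bin}\big(n,\tfrac w{a+w}\big)\le k\Big]+\Big(\frac wv\Big)^k(a+v)^n\Pr\Big[\operatorname{Bin}\big(n,\tfrac v{a+v}\big)>k\Big].
\]
By \eqref{eq:between}, both probabilities tend to $1$ uniformly near $t_0$. So
\[
f_n(t)=(1+o(1))\,(a+w)^n\big(1+(v/w)^{n\sigma(t)-k}\big).
\]
It follows that, for each real $s$,
\begin{equation}\label{eq:mgf}
\frac{f_n(t_0e^{s/n})}{f_n(t_0)}\longrightarrow e^{\alpha s}\,\frac{1+Ce^{\gamma s}}{1+C},
\end{equation}
where $\alpha\in\RR$ and $C>0$ are constants and $\gamma=t_0\sigma'(t_0)\log\big(v(t_0)/w(t_0)\big)\ne0$.

Suppose that the coefficients $f_{n,j}$ of every $f_n$ are nonnegative and log-concave with no internal zeros. Then $\Pr[X_n=j]=f_{n,j}t_0^j/f_n(t_0)$ defines a unimodal distribution on $\{0,\ldots,n\}$. By \eqref{eq:mgf}, $X_n/n$ converges in distribution to a law supported on exactly the two points $\alpha$ and $\alpha+\gamma$. So there are $\epsilon>0$ and indices $\alpha n+o(n)$ and $(\alpha+\gamma)n+o(n)$ that have probability at least $\epsilon/n$. By unimodality, so does every index between them. The limiting law then gives positive mass to the closed middle third of the segment from $\alpha$ to $\alpha+\gamma$, a contradiction.
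\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Statement (a) implies (b) by Theorem~\ref{thm:B}, and (b) implies (c) by \S\ref{sec:prelim}. Assume (c) and the three nondegeneracy conditions. Let $P_j\in\RR^3$ be the vector of coefficients of $t_j$ in $(u,v,w)$, and suppose that $P_1\notin\cC$, say.

Lemma~\ref{lem:families}(1) with $k=n=1$ shows that $u+2w\ge0$. Any point on both planes $\{w=0\}$ and $\{v=w\}$ that satisfies this inequality lies in $\cC$. So $P_1$ lies on at most one of these planes. If it lies on one, choose $P_j$ off that plane. Otherwise, choose $P_j$ not proportional to $P_1$. In either case $P_1$ and $P_j$ are linearly independent, and $P_1+tP_j$ avoids $\cC$ and both planes for all small $t>0$.

By (c), the coefficients of $\hU_\D(P_1+tP_j)\in\RR[t]$ are nonnegative and log-concave with no internal zeros for every sheltered $\D$. Lemma~\ref{lem:negative} then shows that $v>w>0$ and $u+w>0$ at $P_1+tP_j$ for all small $t>0$. Now Lemma~\ref{lem:twopeaks} with $a=u+w$, together with Lemma~\ref{lem:families}(1), contradicts (c).
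\end{proof}

\begin{eg}\label{eg:notdenormalized}
Let $\D$ have feasible sets $\{1,2\}$ and $\{\overline1,\overline2\}$, so that $\hU_\D=(u+2w)^2-2w(w-v)$. The linear forms $u=t_1+t_2$, $w=t_3/2$, and $v=w-u$ satisfy Theorem~\ref{thm:A}(a), and they give
\[
\hU_\D=(t_1+t_2)^2+(t_1+t_2)t_3+t_3^2.
\]
After each monomial $t^\alpha$ is divided by $\alpha!$, the Hessian is
\[
\begin{pmatrix}1&2&1\\2&1&1\\1&1&1\end{pmatrix}.
\]
It has positive trace and determinant $-1$, and hence two positive eigenvalues. So ``dually Lorentzian'' cannot be replaced by ``denormalized Lorentzian'' in Theorems~\ref{thm:A}, \ref{thm:B}, or~\ref{thm:C}.
\end{eg}

\end{document}
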